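\documentclass{amsart}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the existence of unbounded attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bana\'skiewicz, Carvalho, Garcia-Fuentes and Kalita found three conditions
under which a slowly non-dissipative semigroup has an unbounded attractor. The
attractor consists of the solutions bounded in the past, and it projects onto
the whole space of non-dissipative directions. We give a short proof of their
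theorem in full. The proof uses no degree theory: it rests on one observation
about total boundedness and one application of the Brouwer fixed point theorem,
which we show to be unavoidable. The same argument covers the pullback case. As
a supplement, we deduce from a single estimate their criteria for the attractor
of $u_t=Au+f(u)$ to be a Lipschitz graph, or to approach one at infinity.
\end{abstract}
\maketitle

\section{Introduction and summary of concepts}

A semigroup with solutions that grow without bound has no compact global
attractor. Chepyzhov and Goritskii \cite{CG} showed that the union of the
solutions bounded in the past can take its place. This set is called the
unbounded attractor; for its later study see \cite{BG,CP,LF,BF,BCGK}. We begin
with an example in which it can be computed.

\begin{Example}
In the planar system
$$
p'=p,\qquad q'=-q+\cos p,
$$
the quantity $w=q-(\sin p)/p$, extended continuously to $p=0$, satisfies
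$w'=-w$. So the solutions bounded in the past fill the curve $w=0$. This curve
attracts bounded sets and has a point over every $p$.
\end{Example}

Two features of the example matter. Every solution enters the strip
$|q|\le 2$, and a solution in the strip cannot come back from far away. The
main abstract result of Bana\'skiewicz, Carvalho, Garcia-Fuentes and Kalita
\cite[Theorem 3]{BCGK} says that these two features, together with a
compactness condition, produce an unbounded attractor for a semigroup on a
Banach space $X=E^+\oplus E^-$ with $\dim E^+<\infty$. It appears below as
Theorem \ref{thm:main}, and our purpose is to simplify its proof.

The proof in \cite[Section 2.2]{BCGK} is modelled on \cite{CG}. It quotes from
\cite{CG} a compactness lemma for nested sets and sets up such sets four
times. It also sorts bounded sets into three types of behavior, and it uses the
Brouwer degree and its homotopy invariance to find a point of the attractor
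over each $p\in E^+$. The degree does the same job in Mallet-Paret and Sell
\cite{MPS}, and in the recent work of Kwak, Lee and Lkhagvasuren
\cite[Lemma 2.1]{KLL} on backward bounded solutions.

We make three changes. The first and main one is to let a point $x\in E^+$
evolve for the time $\max\{n-\|x\|,0\}$, rather than for a fixed time. Distant
points then do not move at all, so the fixed point theorem applies directly.
There is no degree, no homotopy and no boundary condition to check, and it
follows afterwards that the fixed point has evolved for a long time. Secondly,
all the compactness comes from one lemma on sequences, proved in a few lines.
The nested sets and the three types are not needed. Thirdly, a single argument
shows both that the attractor is minimal and that it contains every solution
bounded in the past.

Several ingredients are old. Making a homotopy parameter depend on the point is
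the device behind the topological transversality of Granas \cite{GD}. Our
Lemma \ref{lem:late} is a relative of Kuratowski's intersection theorem
\cite{Kur} and of \cite[Lemma 2.1]{CG}. Starting solutions on $E^+$ and
prescribing their final projection is the plan followed in
\cite{MPS,BCGK,KLL}. The passage from compactness to invariance and attraction
is the usual one for $\omega$-limit sets, cf.\ \cite{CLR}. We have not
consulted the texts of \cite{CG} and \cite{BF}, and our attributions to
\cite{CG} follow \cite{BCGK}.

Section \ref{sec:aut} contains the whole proof of the main theorem. The other
two sections are supplements. Section \ref{sec:na} treats pullback attractors,
and Section \ref{sec:pde} gives short proofs of the two Lipschitz graph
criteria of \cite[Section 4.4]{BCGK}. We do not discuss the remaining results
of that paper.

\section{Unbounded attractors. Autonomous case.}\label{sec:aut}

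\subsection{Semigroups and standing assumptions}
Let $X=E^+\oplus E^-$ be a Banach space, with $E^+$ finite dimensional and
$E^-$ closed. The projection $P$ onto $E^+$ along $E^-$ is then bounded. We
write $\dist(B,C)=\sup_{x\in B}\inf_{y\in C}\|x-y\|$, and take this to be zero
if $B$ is empty. Let $\{S(t)\}_{t\ge0}$ be a continuous semigroup on $X$, so
that $S(0)=I$, $S(t+s)=S(t)S(s)$, and $(t,x)\mapsto S(t)x$ is continuous.

\begin{Definition}
A global solution is a map $\gamma:\R\to X$ with $S(t)\gamma(s)=\gamma(t+s)$
for all $t\ge0$ and $s\in\R$. It is bounded in the past if
$\gamma((-\infty,0])$ is bounded. The values $\gamma(0)$ of all global
solutions bounded in the past form the maximal invariant set $\I$.
\end{Definition}

The assumptions are those of \cite{BCGK}.
\begin{itemize}
\item[(H1)] There are $D_1,D_2>0$ and a closed set $Q$ such that
$$
\{\|(I-P)x\|\le D_1\}\subset Q\subset\{\|(I-P)x\|\le D_2\}.
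$$
Moreover $S(t)Q\subset Q$ for all $t\ge0$, and each bounded $B$ satisfies
$S(t)B\subset Q$ for all large $t$.
\item[(H2)] There are $0<R_0\le R_1$ and an increasing family of closed
bounded sets $H_R\subset Q$, $R\ge R_0$, such that
\begin{enumerate}
\item $Q\cap\{\|Px\|\le r(R)\}\subset H_R$ for $R\ge R_1$, where $r(R)\ge R_0$
and $r(R)\to\infty$ as $R\to\infty$,
\item $H_R\subset\{\|Px\|\le R\}$ for $R\ge R_1$,
\item $S(t)(Q\setminus H_R)\subset Q\setminus H_R$ for $t\ge0$.
\end{enumerate}
\item[(H3)] For bounded $B$ and $t>0$, the set $S(t)B$ lies in the
$\varepsilon(t,B)$-neighborhood of a compact set $K(t,B)$, where
$\varepsilon(t,B)\to0$ as $t\to\infty$.
\end{itemize}
By (H1) the sets $S(t)Q$ decrease with $t$. The candidate for the attractor is
$$
\J=\bigcap_{t\ge0}\overline{S(t)Q}.
$$

We use two classical facts. A totally bounded subset of a Banach space is
relatively compact. A continuous map of a closed finite dimensional ball into
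itself has a fixed point (Brouwer).

\subsection{Existence of unbounded attractors}\label{sec:exist}
For $B\subset X$ define its past in $Q$ by
$$
B^-=\{x\in Q\,:\ S(t)x\in B\ \text{for some}\ t\ge0\}.
$$
The first lemma is the only place where (H2) is used.

\begin{Lemma}\label{lem:past}
Assume (H1)--(H2). If $B$ is bounded, then so is $B^-$.
\end{Lemma}
\begin{proof}
By item (1) of (H2), $B\cap Q\subset H_R$ for some $R$. By item (3), a solution
starting in $Q\setminus H_R$ stays there, so it never meets $B$. Thus
$B^-\subset H_R$.
\end{proof}

\begin{Definition}
A sequence $(y_n)$ is late if, for each $t\ge0$, all but finitely many of its
terms belong to $S(t)Q$.
\end{Definition}

\begin{Lemma}\label{lem:late}
Assume (H1)--(H3). Every bounded late sequence has a subsequence which
converges to a point of $\J$.
\end{Lemma}
\begin{proof}
Let $B$ be the set of terms of the sequence, and let $\varepsilon>0$. By Lemma
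\ref{lem:past} and (H3), there is $t$ such that finitely many balls of radius
$\varepsilon$ cover $S(t)B^-$. All but finitely many terms lie in
$B\cap S(t)Q\subset S(t)B^-$, so finitely many such balls cover $B$. Hence $B$
is totally bounded, and a subsequence converges. As the sequence is late, the
limit lies in every $\overline{S(t)Q}$.
\end{proof}

The next statement is \cite[Lemma 3]{BCGK}, where it is proved by means of the
degree.

\begin{Lemma}\label{lem:onto}
Assume (H1)--(H3). Then $P\J=E^+$.
\end{Lemma}
\begin{proof}
Fix $p\in E^+$. For $n\in\mathbb N$ put $\tau_n(x)=\max\{n-\|x\|,0\}$ and
$$
F_n:E^+\to E^+,\qquad F_n(x)=p+x-PS(\tau_n(x))x.
$$
This map is continuous and equals $p$ outside a compact ball, so its range lies
in a closed ball. By the Brouwer theorem it has a fixed point $x_n$. This means
that $y_n=S(\tau_n(x_n))x_n$ satisfies $Py_n=p$.

Since $x_n\in E^+\subset Q$, we have $y_n\in Q$, and so
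$\|y_n\|\le\|p\|+D_2$. By Lemma \ref{lem:past} the sequence $(x_n)$ is bounded.
Therefore $\tau_n(x_n)\to\infty$, and $(y_n)$ is late. Lemma \ref{lem:late}
gives a limit point $y\in\J$, and $Py=p$.
\end{proof}

We can now prove \cite[Theorem 3]{BCGK}.

\begin{Theorem}\label{thm:main}
Assume (H1)--(H3). Then:
\begin{itemize}
\item[(i)] $\J$ is nonempty and closed, $P\J=E^+$, and $S(t)\J=\J$ for all
$t\ge0$;
\item[(ii)] every bounded subset of $\J$ is relatively compact;
\item[(iii)] for every bounded $B$ and every $R>0$, the set $C=\J$ satisfies
\begin{equation}\label{eq:attr}
\lim_{t\to\infty}\dist(S(t)B\cap\{\|Px\|\le R\},C)=0;
\end{equation}
\item[(iv)] $\J$ is contained in every closed set $C$ which satisfies
\eqref{eq:attr} whenever $B$ is bounded, $R\ge R_1$, and
$S(t)B\cap\{\|Px\|\le R\}$ is nonempty for all large $t$;
\item[(v)] $\J=\I$.
\end{itemize}
\end{Theorem}
\begin{proof}
(i) The set $\J$ is closed by definition, and Lemma \ref{lem:onto} gives
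$P\J=E^+$, so $\J\ne\emptyset$. By continuity $S(t)$ maps each
$\overline{S(s)Q}$ into itself, whence $S(t)\J\subset\J$. Conversely, given
$y\in\J$, choose $z_n\in S(n)Q$ with $\|S(t)z_n-y\|<1/n$. The sequence $(z_n)$
is late, and it is bounded by Lemma \ref{lem:past}. By Lemma \ref{lem:late} it
has a limit point $z\in\J$, and $S(t)z=y$.

(ii) Since $\J=S(t)\J\subset S(t)Q$ for all $t$, every sequence in $\J$ is
late. Apply Lemma \ref{lem:late}.

(iii) Otherwise there are $\varepsilon>0$, $t_n\to\infty$ and
$y_n\in S(t_n)B$ with $\|Py_n\|\le R$ and $\dist(y_n,\J)\ge\varepsilon$. For
each $t$ we have $S(t_n-t)B\subset Q$ for large $n$, so $(y_n)$ is late. In
particular $\|y_n\|\le R+D_2$ for large $n$. This contradicts Lemma
\ref{lem:late}.

(iv) and (v). We show that $\J\subset\I\subset C$ for every $C$ as in (iv).
This proves both claims, because $C=\J$ is allowed by (iii).

Let $x_0\in\J$. By (i), choose successively $x_k\in\J$ with
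$S(1)x_k=x_{k-1}$. The formula $\gamma(t)=S(t+k)x_k$, with any $k\ge-t$,
defines a global solution in $\J\subset Q$ with $\gamma(0)=x_0$. Its past lies
in $\{x_0\}^-$, which is bounded by Lemma \ref{lem:past}. So $x_0\in\I$.

Now let $\gamma$ be any global solution for which $B=\gamma((-\infty,0])$ is
bounded, and let $R=\max\{R_1,\|P\gamma(0)\|\}$. The point
$\gamma(0)=S(t)\gamma(-t)$ belongs to $S(t)B\cap\{\|Px\|\le R\}$ for every
$t\ge0$. By \eqref{eq:attr} it belongs to the closed set $C$.
\end{proof}

\subsection{What the proof needs}
The proof of the main theorem is complete. We add two comments on its
ingredients.

\begin{Remark}\label{rem:weak}
The proof shows that Theorem \ref{thm:main} remains true when (H2) is replaced
by the conclusion of Lemma \ref{lem:past}. The number $R_1>0$ in (iv) is then
arbitrary.
\end{Remark}

The topological input cannot be reduced further, since Theorem \ref{thm:main}
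contains the Brouwer theorem as a special case.

\begin{Example}
Let $g$ be a continuous map of the closed unit ball of $\R^d$ into itself,
extended to $\R^d$ by radial retraction. On $X=\R^d\times\R^d$, with
$P(p,q)=(p,0)$, consider
$$
p'=q'=g(q-p)-q.
$$
The difference $z=q-p$ is conserved, and $q(t)=g(z)+e^{-t}(q(0)-g(z))$. So we
have a continuous semigroup. It satisfies (H1)--(H3) with $Q=\{|q|\le2\}$,
$H_R=Q\cap\{|z|\le R-2\}$, $r(R)=R-4$, $R_0=3$ and $R_1=7$. On $S(t)Q$ we have
$|q-g(q-p)|\le3e^{-t}$, whence $q=g(q-p)$ on $\J$. A point of $\J$ over $p=0$
therefore gives a fixed point of $g$.
\end{Example}

\section{Unbounded attractors. Nonautonomous case.}\label{sec:na}

Let $\{S(t,s)\}_{t\ge s}$ be a continuous process on $X$. Thus $S(t,t)=I$,
$S(t,\sigma)S(\sigma,s)=S(t,s)$, and $S(t,s)x$ is continuous in $(t,s,x)$. The
assumptions of \cite[Section 3.2]{BCGK} are as follows.
\begin{itemize}
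\item[(H1)$_{\rm NA}$] There are closed sets $Q(t)$, $t\in\R$, lying between
the two strips in (H1), with $S(t,s)Q(s)\subset Q(t)$. For each $t$ and each
bounded $B$, we have $S(t,s)B\subset Q(t)$ for all sufficiently negative $s$.
\item[(H2)$_{\rm NA}$] There are sets $H_R(t)\subset Q(t)$ as in items (1) and
(2) of (H2), with $R_0$, $R_1$ and $r$ independent of $t$, such that
$S(t,s)(Q(s)\setminus H_R(s))\subset Q(t)\setminus H_R(t)$.
\item[(H3)$_{\rm NA}$] For bounded $B$, the set $S(t,s)B$ lies in the
$\varepsilon(t,s,B)$-neighborhood of a compact set $K(t,s,B)$, where
$\varepsilon(t,s,B)\to0$ as $s\to-\infty$.
\end{itemize}

\begin{Theorem}
Under these assumptions the sets
$\J(t)=\bigcap_{s\le t}\overline{S(t,s)Q(s)}$ are closed, their bounded subsets
are relatively compact, $P\J(t)=E^+$, and $S(t,s)\J(s)=\J(t)$. The set $\J(t)$
is the smallest closed set $C$ such that
$$
\lim_{s\to-\infty}\dist(S(t,s)B\cap\{\|Px\|\le R\},C)=0
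$$
whenever $B$ is bounded, $R>0$, and these intersections are nonempty for all
sufficiently negative $s$. It consists of the values at time $t$ of the global
solutions bounded in the past.
\end{Theorem}
\begin{proof}
Let $B^-$ consist of the points $x$ such that $x\in Q(s)$ and $S(t,s)x\in B$
for some $s\le t$. If $R\ge R_1$ and $B\subset\{\|Px\|\le r(R)\}$, then
$B^-\subset\bigcup_sH_R(s)\subset\{\|x\|\le R+D_2\}$. This is Lemma
\ref{lem:past}.

Call a sequence late at $t$ if, for each $s\le t$, all but finitely many of its
terms lie in $S(t,s)Q(s)$. Since $B\cap S(t,s)Q(s)\subset S(t,s)B^-$, the proof
of Lemma \ref{lem:late} gives every bounded sequence of this kind a limit point
in $\J(t)$. The proof of Lemma \ref{lem:onto}, with $S(t,t-\tau_n(x))$ in place
of $S(\tau_n(x))$, gives $P\J(t)=E^+$.

We now follow the proof of Theorem \ref{thm:main}. In (i), for $y\in\J(t)$,
choose $z_n\in S(s,s-n)Q(s-n)$ with $S(t,s)z_n\to y$. This sequence is bounded
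and late at $s$. In (ii) use $\J(t)=S(t,s)\J(s)\subset S(t,s)Q(s)$. In (iii),
points $y_n\in S(t,s_n)B$ with $s_n\to-\infty$ form a sequence late at $t$,
because $S(s,s_n)B\subset Q(s)$ for each $s$ and large $n$. In the last step
choose the successive preimages $x_k$ in $\J(t-k)$, and for the opposite
inclusion take $B=\gamma((-\infty,t])$.
\end{proof}

\section{Unbounded attractors for semilinear equations}\label{sec:pde}

\subsection{Setting and basic estimates}
As in \cite[Section 4]{BCGK}, consider $u'=Au+f(u)$, where $-A$ is sectorial
with compact resolvent and has no spectrum on the imaginary axis. Let $P$ be
the spectral projection of $A$ for the right half-plane. Then $P$ has finite
rank, $e^{At}$ is compact for $t>0$, and there are $M\ge1$ and
$\gamma_0,\gamma_1,\gamma_2>0$ such that
$$
\|e^{At}\|\le Me^{\gamma_0t},\qquad \|e^{-At}P\|\le Me^{-\gamma_1t},\qquad
\|e^{At}(I-P)\|\le Me^{-\gamma_2t}\qquad(t\ge0),
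$$
see \cite{Hen}. Let $f:X\to X$ be continuous with $\|f\|\le C_f$. We assume
that mild solutions are unique and form a continuous semigroup, as they do if
$f$ is Lipschitz on bounded sets.

Write the variation of constants formula backward from $T$ for $Pu$, and
forward from $0$ for $(I-P)u$. For $0\le t\le T$ this gives
\begin{equation}\label{eq:vc}
\begin{split}
Pu(t)&=e^{A(t-T)}Pu(T)-\int_t^Te^{A(t-s)}Pf(u(s))\,ds,\\
(I-P)u(t)&=e^{At}(I-P)u(0)+\int_0^te^{A(t-s)}(I-P)f(u(s))\,ds.
\end{split}
\end{equation}
From these formulas, and the forward one for $Pu$, we get
\begin{align}
\|(I-P)u(t)\|&\le Me^{-\gamma_2t}\|(I-P)u(0)\|+MC_f/\gamma_2,\label{eq:q}\\
\|Pu(0)\|&\le M\|Pu(t)\|+MC_f/\gamma_1,\label{eq:back}\\
\|Pu(t)\|&\le Me^{\gamma_0t}(\|Pu(0)\|+MC_f/\gamma_0).\label{eq:forw}
\end{align}
Put $D_1=1+MC_f/\gamma_2$ and $D_2=(M+1)D_1$. By \eqref{eq:q}, the closure $Q$
of $\bigcup_{t\ge0}S(t)\{\|(I-P)x\|\le D_1\}$ satisfies (H1). The conclusion of
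Lemma \ref{lem:past} follows from \eqref{eq:back}. For bounded $B$ and
$0<h<t$, the set $S(t)B$ lies within $MC_fhe^{\gamma_0h}$ of the relatively
compact set $e^{Ah}S(t-h)B$. So $S(t)B$ is totally bounded, and (H3) holds. By
Remark \ref{rem:weak}, Theorem \ref{thm:main} applies, with no need to
construct the sets $H_R$.

\subsection{Small Lipschitz constant}
We shall assume that a Lipschitz constant $L_f$ satisfies
\begin{equation}\label{eq:gap}
\theta:=ML_f\left(\frac1{\gamma_1+\lambda}+\frac1{\gamma_2-\lambda}\right)<1
\quad\text{for some}\ \lambda\in(0,\gamma_2).
\end{equation}
In \cite{BCGK} an invariant graph is constructed twice, by the graph transform
and by the Lyapunov--Perron method, and is then identified with $\J$. But we
already know that $P\J=E^+$, so nothing has to be constructed. It is enough to
use the familiar weighted estimate of the Lyapunov--Perron method
(cf.\ \cite{Hen,Zel}) as an a priori bound.

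\begin{Theorem}\label{thm:graph}
Let $f$ be Lipschitz with a constant $L_f$ satisfying \eqref{eq:gap}, and put
$K=M/(1-\theta)$. Then $\J$ is the graph of a Lipschitz function
$\Sigma:E^+\to E^-$, and for all $x\in X$ and $T\ge0$
\begin{equation}\label{eq:exp}
\|(I-P)S(T)x-\Sigma(PS(T)x)\|\le K(\|(I-P)x\|+D_2)e^{-\lambda T}.
\end{equation}
\end{Theorem}
\begin{proof}
Let $w$ be the difference of two solutions, and let
$m=\max_{0\le t\le T}e^{\lambda t}\|w(t)\|$. By \eqref{eq:vc},
\begin{align*}
e^{\lambda t}\|w(t)\|&\le Me^{\lambda T}\|Pw(T)\|+M\|(I-P)w(0)\|\\
&\quad+ML_f\,m\left(\int_t^Te^{-(\gamma_1+\lambda)(s-t)}\,ds
+\int_0^te^{-(\gamma_2-\lambda)(t-s)}\,ds\right).
\end{align*}
The last term is at most $\theta m$. Taking the maximum over $t$, we obtain
\begin{equation}\label{eq:key}
\|w(T)\|\le e^{-\lambda T}m\le K\|Pw(T)\|+Ke^{-\lambda T}\|(I-P)w(0)\|.
\end{equation}
For every $T$, any two points $y,z\in\J$ are the values at time $T$ of
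solutions starting in $\J\subset Q$. Letting $T\to\infty$ in \eqref{eq:key}
gives $\|y-z\|\le K\|Py-Pz\|$. As $P\J=E^+$, the set $\J$ is a Lipschitz graph
over $E^+$. To get \eqref{eq:exp}, choose $z\in\J$ with $PS(T)z=PS(T)x$, and
apply \eqref{eq:key} to $w(t)=S(t)x-S(t)z$.
\end{proof}

\begin{Remark}
Each of the two smallness assumptions of \cite{BCGK} implies \eqref{eq:gap}.
Put $\Gamma=\gamma_1+\gamma_2$ and $a=ML_f$. With $\mu=\gamma_2-\lambda$,
condition \eqref{eq:gap} says that $\mu(\Gamma-\mu)>a\Gamma$ for some
$\mu\in(0,\gamma_2)$. This means $a<\gamma_1\gamma_2/\Gamma$ if
$\gamma_1\ge\gamma_2$, and $a<\Gamma/4$ otherwise. For $M=1$ it is exactly
their assumption (Hf2)$_{\rm GT}$.

Their assumption (Hf2)$_{\rm LP}$ includes, for some $\kappa>0$ and with
$b=a(1+\kappa)$, the inequalities
$$
a\le\frac{\Gamma\kappa}{(M+\kappa)(1+\kappa)},\qquad b<\frac\Gamma2,\qquad
a+\frac{(1+M)ab}{\Gamma-b}<\gamma_2.
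$$
The first gives $\Gamma-b\ge\Gamma/(1+\kappa)$, so $b(\Gamma-b)\ge a\Gamma$.
The third gives $\gamma_2(\Gamma-b)>a\Gamma$. If $\gamma_2>b$, take $\mu$
slightly above $b$. If $\gamma_2\le b$, take $\mu$ slightly below $\gamma_2$.
\end{Remark}

\subsection{Small Lipschitz constant outside a cylinder}
As in \cite[Section 4.4.3]{BCGK}, we modify $f$ inside a cylinder. There the
smallness condition is imposed on $5L_f$. A slowly varying cutoff removes the
factor $5$.

\begin{Theorem}
Suppose that $\|f(u)-f(v)\|\le L_f\|u-v\|$ whenever
$\|Pu\|,\|Pv\|\ge R_{cut}$, and that \eqref{eq:gap} holds. Then there are a
Lipschitz function $\Sigma:E^+\to E^-$ and constants $c,\rho>0$ such that
\begin{equation}\label{eq:thin}
\|(I-P)y-\Sigma(Py)\|\le c\|Py\|^{-\lambda/\gamma_0}
\quad\text{for}\ y\in\J\ \text{with}\ \|Py\|>\rho.
\end{equation}
In particular the diameter of $\J\cap\{Px=p\}$ tends to zero as
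$\|p\|\to\infty$. Moreover, $\dist(S(t)B,\J)\to0$ as $t\to\infty$ for every
bounded $B$.
\end{Theorem}
\begin{proof}
Let $\rho>R_{cut}$. Let $\chi(u)$ be $0$ for $\|Pu\|\le R_{cut}$, be $1$ for
$\|Pu\|\ge\rho$, and be affine in $\|Pu\|$ in between. Put
$\widetilde f=\chi f$. If $\chi(u)\ge\chi(v)$, then in the identity
$$
\widetilde f(u)-\widetilde f(v)=(\chi(u)-\chi(v))f(u)+\chi(v)(f(u)-f(v))
$$
the last term vanishes unless $\|Pu\|,\|Pv\|>R_{cut}$. So $\widetilde f$ is
Lipschitz with constant $L_f+MC_f/(\rho-R_{cut})$. Fix $\rho$ so large that
this constant satisfies \eqref{eq:gap} with the same $\lambda$. Let $\Sigma$
and $K$ be given by Theorem \ref{thm:graph} for $\widetilde f$. The constant
$D_2$ is unchanged, since $\|\widetilde f\|\le C_f$.

Let $y=S(t)x$ with $x\in Q$ and $\|Py\|>\rho$. Take the largest $\tau\le t$
such that $\|PS(s)x\|\ge\rho$ for $s\in[t-\tau,t]$. On this interval the
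solution also solves the modified equation, so \eqref{eq:exp} gives
$\|(I-P)y-\Sigma(Py)\|\le2KD_2e^{-\lambda\tau}$. Either $\tau=t$, or
$\|PS(t-\tau)x\|=\rho$. In the second case \eqref{eq:forw} gives
$\|Py\|\le Me^{\gamma_0\tau}(\rho+MC_f/\gamma_0)$. In both cases
$$
\|(I-P)y-\Sigma(Py)\|\le c\left(e^{-\lambda t}+\|Py\|^{-\lambda/\gamma_0}\right),
$$
with $c$ independent of $x$ and $t$. If $y\in\J$, then $t$ can be taken
arbitrarily large, which proves \eqref{eq:thin}.

Finally let $R>\rho$ and $y\in S(t)Q$ with $\|Py\|>R$. Comparing $y$ with a
point of $\J$ over $Py$, we find
$\dist(y,\J)\le c(e^{-\lambda t}+2R^{-\lambda/\gamma_0})$. Since $Q$ absorbs
$B$, this bound and Theorem \ref{thm:main}(iii) give
$\limsup_{t\to\infty}\dist(S(t)B,\J)\le2cR^{-\lambda/\gamma_0}$. Now let
$R\to\infty$.
\end{proof}

\end{document}
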